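\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\CHoch}{CHoch}
\newcommand{\ground}{\mathbf k}
\newcommand{\Lbar}{\overline L}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{L-infinity maps and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chuang and Lazarev which identifies an L-infinity algebra, through an explicit adjoint map, with the homotopy fiber of the inclusion of its truncated Chevalley-Eilenberg complex into the full one. The cyclic and A-infinity versions are proved at the same time. Adding one linear term extends the adjoint map to the acyclic cone of the algebra. This is checked directly from the defining identity, and the fiber sequence then follows from the five lemma.
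\end{abstract}

\maketitle

\section{Introduction}

An element $v$ of a Lie algebra $V$ acts on the Chevalley-Eilenberg algebra of $V$ in two ways: by the Lie derivative $\mathcal L_v$ and by the contraction $i_v$. Cartan's formulas \cite{Car}
\[
[d,i_v]=\mathcal L_v,\qquad [\mathcal L_u,\mathcal L_v]=\mathcal L_{[u,v]},\qquad [\mathcal L_u,i_v]=i_{[u,v]},\qquad [i_u,i_v]=0
\]
say that the two actions together form a map of differential graded Lie algebras from the cone $V[\eps]=V\oplus\eps V$ to the algebra of derivations $\CE(V,V)$. The Lie derivatives lie in the subalgebra $\overline{\CE}(V,V)$ of derivations without constant term, and the contractions are exactly the constant derivations. So the inclusions $V\subset V[\eps]$ and $\overline{\CE}(V,V)\subset\CE(V,V)$ have the same cokernel, and hence the same homotopy fiber. Since the cone is acyclic, this fiber is $V$.

Our purpose is to show that the same argument works for $L_\infty$- and $A_\infty$-algebras, with or without an invariant inner product. In each of these four settings there is a complex $L$ of Chevalley-Eilenberg or Hochschild cochains and a truncated complex $\Lbar\subset L$. Chuang and Lazarev \cite[Theorems 3.1 and 4.7]{CL} constructed an explicit $L_\infty$-map $\mathbf f:V\to\Lbar$, characterized it in terms of twistings, and proved that
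\begin{equation}\label{seq}
\xymatrix{V\ar[r]^-{\mathbf f}&\Lbar\ar[r]^-g&L}
\end{equation}
is a homotopy fiber sequence of $L_\infty$-algebras, where $g$ is the inclusion. We deduce all of this from one observation: \emph{the contractions need no higher corrections}. More precisely, adding them to the linear component of $\mathbf f$, and changing nothing else, gives an $L_\infty$-map $\mathbf F:V[\eps]\to L$.

The proof in \cite{CL} first develops twistings over formal algebras, obtains $\mathbf f$ from Yoneda's lemma and extracts its components. It then trivializes $g\circ\mathbf f$ by a gauge transformation, turns this into a polynomial nullhomotopy, and studies the resulting lift by integrating onto a mapping cone. Bandiera \cite{Ban} gave another proof, through a more general theorem on Voronov's derived brackets \cite{Vor,Vor2}, which rests on homotopy transfer and on the $L_\infty$-structures on mapping cones found by Fiorenza and Manetti \cite{FM}. The argument below uses no gauge action, nullhomotopy or transfer, and twisting appears in it only as a consequence. The passage from a map on a cone to a map of homotopy fibers is borrowed from Fiorenza and Manetti \cite{FM3}, who use it for differential graded Lie algebras.

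The rest of this section fixes notation. Section 2 defines cones and twistings, and Section 3 constructs $\mathbf f$ and $\mathbf F$. In Section 4 we deduce the fiber sequence and return to the comparison with earlier work.

\subsection{Notation and conventions}
Vector spaces are $\mathbb Z/2$-graded, of any dimension, over a field $\ground$ of characteristic zero, and $\Pi$ reverses parity. The proofs apply equally to $\mathbb Z$-graded spaces, with $\Pi$ read as the shift $[1]$ and with $\eps$ of degree $-1$. We write cdga and dgla for commutative differential graded algebra and differential graded Lie algebra.

To dispose of signs we record multilinear maps as power series. Let $a=(a_n)$ be a family of graded symmetric maps $W^{\otimes n}\to U$. For an auxiliary graded commutative algebra $\Lambda$, extend them to $\Lambda\otimes W$ by the Koszul rule. For $x,y\in\Lambda\otimes W$ with $x$ even, put
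\[
a(x)=\sum_{n}\frac1{n!}\,a_n(x,\dots,x),\qquad
a'(x)y=\sum_{n}\frac1{n!}\sum_{i=1}^n a_n(\underbrace{x,\dots,x}_{i-1},y,x,\dots,x).
\]
For Hochschild cochains, which need not be symmetric, we omit the factorials and allow $\Lambda$ to be noncommutative. Identities between series are read degree by degree, so no question of convergence arises. The series determines the maps: if $\Lambda$ is free (commutative or associative, as appropriate) on $t_1,\dots,t_n$ and $x=\sum t_ix_i$ is even, then the coefficient of $t_1\cdots t_n$ in $a(x)$ is $\pm a_n(x_1,\dots,x_n)$.

\subsection{Recollections on $L_\infty$- and $A_\infty$-algebras}
Let $V$ be a graded vector space and write $W=\Pi V$. The spaces of cochains $\prod_{n\geq0}\Hom(S^nW,W)$ and $\prod_{n\geq0}\Hom(W^{\otimes n},W)$ are graded Lie algebras under
\[
[a,b]=a\circ b-(-1)^{|a||b|}b\circ a,\qquad (a\circ b)(x)=a'(x)b(x).
\]
They are isomorphic to the Lie algebras of continuous derivations of the completed algebras $\hat SW^*$ and $\hat TW^*$. An \emph{$L_\infty$-structure}, respectively an \emph{$A_\infty$-structure}, on $V$ is an odd element $m$ of the first, respectively the second, such that $m_0=0$ and
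\begin{equation}\label{jacobi}
m'(x)m(x)=0.
\end{equation}
The differential $[m,-]$ then gives the dgla $\CE(V,V)$, respectively $\Hoch(V,V)$.

Suppose that $V$ has a nondegenerate graded symmetric inner product. A cochain $a$ is \emph{cyclic} if each form $\langle a_n(x_1,\dots,x_n),x_{n+1}\rangle$ on $W$ is invariant under cyclic permutations. Cyclic cochains correspond to symplectic derivations \cite{Kon} and form a Lie subalgebra. When $m$ is cyclic, $V$ is called cyclic and this subalgebra is a dgla, denoted by $\CE(V)$ or $\CHoch(V,V)$. In all four cases the \emph{truncated} complex, marked by a bar, is the sub-dgla defined by $a_0=0$.

An $A_\infty$-algebra is regarded as an $L_\infty$-algebra by means of the operations $\sum_{\sigma\in S_n}m_n\sigma$. Over a commutative $\Lambda$ these have the same series as $m$, so we do not distinguish them in the notation.

An \emph{$L_\infty$-map} $\mathbf G:(E,\ell)\to(\tilde E,\tilde\ell)$ is a family of even symmetric maps $G_r:(\Pi E)^{\otimes r}\to\Pi\tilde E$, $r\geq1$, whose series satisfies $G'(w)\ell(w)=\tilde\ell(G(w))$. Such maps compose by substitution. The map is \emph{strict} if $G=G_1$, and a \emph{quasi-isomorphism} if $G_1$ is a quasi-isomorphism of the underlying complexes. A dgla is an $L_\infty$-algebra with $\tilde\ell(\Pi a)=-\Pi(da+\frac12[a,a])$ for odd $a$. When the target is a dgla we view the $G_r$ as odd maps into the dgla itself, and the equation becomes
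\begin{equation}\label{morphism}
G'(w)\ell(w)+dG(w)+\tfrac12[G(w),G(w)]=0.
\end{equation}

\section{Cones and twisting in $L_\infty$- and $A_\infty$-algebras}

If $(E,\ell)$ is an $L_\infty$-algebra and $B$ is a cdga, then $B\otimes E$ is an $L_\infty$-algebra with structure $w\mapsto d_Bw+\ell(w)$, and the $B$-multilinear extension of an $L_\infty$-map is an $L_\infty$-map. Both statements follow from the Leibniz rule, which reads $d_B\ell(w)=-\ell'(w)d_Bw$ and $d_BG(w)=G'(w)d_Bw$.

\begin{defi}
Let $\ground[\eps]$ be the exterior algebra on one odd generator, with $d\eps=-1$. The \emph{cone} of an $L_\infty$-algebra $(V,m)$ is the $L_\infty$-algebra $V[\eps]=\ground[\eps]\otimes V$.
\end{defi}

The cone contains $V$ as a subalgebra, and it is acyclic because $\ground[\eps]$ is. An even element of $\Lambda\otimes\ground[\eps]\otimes W$ has the form $w+\eps v$, where $w,v\in\Lambda\otimes W$ are even and odd respectively. On it the structure $\ell$ of the cone takes the value $-v+m(w)-\eps\,m'(w)v$. By \eqref{jacobi} this can be written as
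\begin{equation}\label{cone}
\ell(w+\eps v)=u+\eps\,m'(w)u,\qquad\text{where } u=m(w)-v.
\end{equation}

The next definition is needed only to state the characterization of $\mathbf f$. A cdga $A=\ground\oplus A_+$ is called \emph{formal} if $A_+$ is an inverse limit of finite-dimensional nilpotent cdgas. Tensor products with such an algebra are completed.

\begin{defi}
Let $(V,m)$ be an $L_\infty$- or $A_\infty$-algebra and let $A$ be a formal cdga. The \emph{Maurer-Cartan set} $\MC(V,A)$ consists of the even $\xi\in A_+\otimes W$ with $d_A\xi+m(\xi)=0$. The \emph{twisting} of $m$ by such a $\xi$ is the $A$-linear cochain
\[
m^\xi(x)=m(\xi+x)-m(\xi).
\]
\end{defi}

Expanding gives the usual twisted operations; in the $L_\infty$-case these are
\[
m^\xi_n(x_1,\dots,x_n)=\sum_{i\geq0}\frac1{i!}\,m_{i+n}(\xi,\dots,\xi,x_1,\dots,x_n),\qquad n\geq1.
\]
By the Leibniz rule an $L_\infty$-map $\mathbf G$ acts on Maurer-Cartan sets by $\xi\mapsto G(\xi)$. In a truncated complex the Maurer-Cartan equation for $\eta$ is $d_A(m+\eta)+\frac12[m+\eta,m+\eta]=0$, which says that $m+\eta$ is an $A$-linear structure of the same kind as $m$. In this sense the element corresponding to the twisting by $\xi$ is $m^\xi-m$.

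\section{Main construction}

From now on $(V,m)$ is an $L_\infty$-algebra, a cyclic $L_\infty$-algebra, an $A_\infty$-algebra or a cyclic $A_\infty$-algebra. Accordingly $L$ denotes $\CE(V,V)$, $\CE(V)$, $\Hoch(V,V)$ or $\CHoch(V,V)$, and $\Lbar$ denotes its truncation. We identify $W$ with the space of constant cochains. The cyclicity condition on constants is empty, so $L=W\oplus\Lbar$ as graded spaces in every case.

\begin{theorem}[Chuang and Lazarev]\label{map}
For $r\geq1$ and $w_1,\dots,w_r\in W$, define a cochain $f_r(w_1,\dots,w_r)$ without constant term as follows.
\begin{enumerate}
\item If $V$ is an $L_\infty$-algebra, possibly cyclic, put
\[
f_r(w_1,\dots,w_r)(x_1,\dots,x_n)=m_{r+n}(w_1,\dots,w_r,x_1,\dots,x_n).
\]
\item If $V$ is an $A_\infty$-algebra, possibly cyclic, put
\[
f_r(w_1,\dots,w_r)(x_1,\dots,x_n)=\sum_{\sigma\in S_r}m_{r+n}\bigl(\sigma(w_1\otimes\dots\otimes w_r)\,|\,x_1,\dots,x_n\bigr),
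\]
where the vertical bar denotes the sum over all shuffles of the two lists, with Koszul signs.
\end{enumerate}
Then $\mathbf f=(f_r)$ is an $L_\infty$-map $V\to\Lbar$. It is the only one which sends $\xi$ to $m^\xi-m$ for every formal cdga $A$ and every $\xi\in\MC(V,A)$.
\end{theorem}

The maps $f_r$ are visibly symmetric. They take values in $\Lbar$ in the cyclic cases too. Indeed, the bracket $[a,w]=a\circ w$ with a constant inserts $w$ among the arguments of $a$. Hence $f_r(w_1,\dots,w_r)$ is the element $[\dots[m,w_1],\dots,w_r]$ of $L$ with its constant term deleted.

We obtain the theorem from the following form of Cartan's formulas.

\begin{prop}\label{cartan}
The maps
\[
F_1(w+\eps v)=f_1(w)+v,\qquad F_r(w_1+\eps v_1,\dots,w_r+\eps v_r)=f_r(w_1,\dots,w_r)\quad(r\geq2)
\]
form an $L_\infty$-map $\mathbf F:V[\eps]\to L$.
\end{prop}

\begin{proof}
The series of $\mathbf F$ is $F(w+\eps v)=f(w)+v\in\Lambda\otimes L$, with $\Lambda$ commutative. We check \eqref{morphism} by evaluating on an even $x\in\Lambda_1\otimes W$, where $\Lambda_1$ is a second auxiliary algebra, noncommutative in the $A_\infty$-case. The calculation takes place in $\Lambda\otimes\Lambda_1\otimes W$.

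The part of $m(w+x)$ of degree $r$ in $w$ and $n$ in $x$ is $\frac1{r!\,n!}m_{r+n}(w,\dots,w,x,\dots,x)$ in the $L_\infty$-case and $m_{r+n}(w,\dots,w\,|\,x,\dots,x)$ in the $A_\infty$-case. So in both cases
\begin{equation}\label{cross}
f(w)(x)=m(w+x)-m(w)-m(x).
\end{equation}
Likewise $(f'(w)u)(x)=m'(w+x)u-m'(w)u$. By \eqref{cone}, the first term of \eqref{morphism} is the cochain $f'(w)u+m'(w)u$, whose value at $x$ is therefore
\[
m'(w+x)u.
\]
Put $\mu=m+F(w+\eps v)$. Since $[m,m]=0$, the other two terms of \eqref{morphism} add up to $\frac12[\mu,\mu]=\mu\circ\mu$. By \eqref{cross} we have $\mu(x)=m(w+x)-u$, so the value of $\mu\circ\mu$ at $x$ is
\[
m'(w+x)\bigl(m(w+x)-u\bigr).
\]
The total is $m'(w+x)m(w+x)$, which vanishes by \eqref{jacobi}.
\end{proof}

\subsection{Proof of Theorem \ref{map}}
The restriction of $\mathbf F$ to the subalgebra $V$ is $\mathbf f$, so $\mathbf f$ is an $L_\infty$-map. Taking $w=\xi$ in \eqref{cross} gives $f(\xi)=m^\xi-m$.

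For uniqueness, let $A=\hat SW^*$ and let $\xi\in W^*\otimes W$ be the identity map of $W$. The Chevalley-Eilenberg differential of $A$ is defined by $d_A\xi=-m(\xi)$, so $\xi\in\MC(V,A)$. For any $L_\infty$-map $\mathbf G:V\to\Lbar$, the element $G(\xi)$ of $A_+\otimes\Lbar=\prod_{r\geq1}\Hom(S^rW,\Lbar)$ is the family $(G_r)$ itself. Thus $\mathbf G$ is determined by its value on $\xi$.\qed

\section{Homotopy fiber sequences of $L_\infty$-algebras}

Let $\ground[z,dz]$ be the cdga of polynomial forms on the line. For an $L_\infty$-algebra $E$ put $E[z,dz]=\ground[z,dz]\otimes E$. The evaluations at $z=0$ and $z=1$, which send $dz$ to zero, are strict maps $E[z,dz]\to E$.

\begin{defi}
Let $D\subset E$ be a subalgebra, that is, a graded subspace closed under all the operations. Define subalgebras of $E[z,dz]$ by
\[
P(E)=\{h: h|_{z=0}=0\},\qquad H(E,D)=\{h\in P(E): h|_{z=1}\in D\},
\]
and let $p:H(E,D)\to D$ be evaluation at $z=1$.
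\end{defi}

The complex $P(E)$ is acyclic, being the tensor product of $E$ with the acyclic ideal $(z,dz)$. Evaluation at $z=1$ maps $P(E)$ onto $E$, and so gives a short exact sequence of complexes
\begin{equation}\label{ses}
0\to H(E,D)\to P(E)\to E/D\to0.
\end{equation}

For an inclusion of dglas, $H(E,D)\to D\to E$ is the standard homotopy fiber sequence of dglas. A sequence of $L_\infty$-algebras is called a \emph{homotopy fiber sequence} when it is $L_\infty$-quasi-isomorphic to a homotopy fiber sequence of dglas \cite[Definitions 4.3 and 4.6]{CL}.

\begin{theorem}[Chuang and Lazarev]\label{fiber}
The following are homotopy fiber sequences of $L_\infty$-algebras, the first map being $\mathbf f$ and the second the inclusion.
\begin{enumerate}
\item
\begin{enumerate}
\item $V\to\overline{\CE}(V,V)\to\CE(V,V)$, for an $L_\infty$-algebra $V$;
\item $V\to\overline{\CE}(V)\to\CE(V)$, for a cyclic $L_\infty$-algebra $V$.
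\end{enumerate}
\item
\begin{enumerate}
\item $V\to\overline{\Hoch}(V,V)\to\Hoch(V,V)$, for an $A_\infty$-algebra $V$;
\item $V\to\overline{\CHoch}(V,V)\to\CHoch(V,V)$, for a cyclic $A_\infty$-algebra $V$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The extension of $\mathbf F$ over $\ground[z,dz]$ commutes with evaluations, and $\mathbf F$ restricts to $\mathbf f:V\to\Lbar$. Hence there is a strictly commutative diagram of $L_\infty$-maps
\[
\xymatrix{
V\ar[r]^-{\mathbf f}&\Lbar\ar[r]^-g\ar@{=}[d]&L\ar@{=}[d]\\
H(V[\eps],V)\ar[u]^-p\ar[d]_-{\mathbf F}\ar[r]^-{\mathbf f\circ p}&\Lbar\ar[r]^-g\ar@{=}[d]&L\ar@{=}[d]\\
H(L,\Lbar)\ar[r]^-p&\Lbar\ar[r]^-g&L.
}
\]
It remains to see that the two arrows in the left column are quasi-isomorphisms. By \eqref{ses} their linear parts belong to a commutative diagram of underlying complexes with exact rows:
\[
\xymatrix{
0\ar[r]&V\ar[r]&V[\eps]\ar[r]&V[\eps]/V\ar[r]&0\\
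0\ar[r]&H(V[\eps],V)\ar[r]\ar[u]^-p\ar[d]_-{F_1}&P(V[\eps])\ar[r]\ar[u]^-{z=1}\ar[d]_-{F_1}&V[\eps]/V\ar[r]\ar@{=}[u]\ar[d]_-{F_1}&0\\
0\ar[r]&H(L,\Lbar)\ar[r]&P(L)\ar[r]&L/\Lbar\ar[r]&0.
}
\]
The three complexes in the middle column are acyclic. The lower right vertical arrow is $\eps v\mapsto v$, an isomorphism because $L=W\oplus\Lbar$. The five lemma, applied to the long exact homology sequences, finishes the proof.
\end{proof}

\begin{rem}
If desired, the two quasi-isomorphisms can be replaced by a single one. Let $\lambda$ be the $L_\infty$-structure of $V[z,dz]$ and put
\[
s(w)=zw+\eps\bigl(\lambda(zw)-zm(w)\bigr).
\]
By \eqref{cone}, the structure of the cone of $V[z,dz]$ takes the value $zm(w)+\eps\,\lambda'(zw)(zm(w))$ on $s(w)$. By \eqref{jacobi} this equals $s'(w)m(w)$, so $s$ is an $L_\infty$-map. It is zero at $z=0$ and the identity at $z=1$, hence a section of $p:H(V[\eps],V)\to V$. Thus $\mathbf F\circ s:V\to H(L,\Lbar)$ is a quasi-isomorphism lifting $\mathbf f$. Its series is
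\[
F(s(w))(x)=m(zw+x)-m(x)+dz\,w-zm(w),
\]
which, up to sign conventions, is the gauge homotopy used in \cite{CL}.
\end{rem}

We finish by locating the ingredients in the literature. Fiorenza and Manetti \cite{FM2} abstracted Cartan's formulas into the notion of a \emph{Cartan homotopy} between dglas. In \cite{FM3} they interpret a Cartan homotopy as a dgla map out of a cone, and use functoriality of homotopy fibers to obtain a span of dglas. The left column in the proof of Theorem \ref{fiber} is the $L_\infty$ version of their span. The cone of an $L_\infty$-algebra is also known: its Chevalley-Eilenberg algebra is the Weil algebra of \cite{SSS}. What we add is Proposition \ref{cartan}, which makes this method available for arbitrary $L_\infty$- and $A_\infty$-algebras.

The splitting $L=W\oplus\Lbar$ and the iterated brackets $[\dots[m,w_1],\dots,w_r]$ come from the work of Voronov \cite{Vor,Vor2}, who recovers $V$ as a fiber by replacing $g$ with a fibration. That fibration is also central to \cite{Ban}, where the complement $W$ need not be abelian, and to \cite{LST}, where it is described by gauge transformations and representable functors. On that route one must construct an $L_\infty$-structure on $L\oplus V$ and then compare the inclusion of its fiber with $\mathbf f$. Here $g$ is left alone and the map $0\to L$ is replaced by $V[\eps]\to L$. The structure on $V[\eps]$ is given by extension of scalars, and $\mathbf f$ is a restriction of $\mathbf F$, so neither step arises.

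\end{document}
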